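\documentclass{article}
\usepackage{jheppub}
\usepackage{amsmath}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\fp}{{\rm f.p.}\!\int}

\title{Finite-Size Shifts of Dirac--Coulomb Levels\\ to All Orders in $Z\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{For a general charge distribution, the finite-size shift of a Dirac--Coulomb level is known analytically through order $(Z\alpha)^6$. We extend the point-particle effective field theory of these shifts to all orders and to all $n$ and $j$. For any source that decouples at $Z\alpha=0$ and whose boundary condition is analytic in $Z\alpha$ and the energy, we prove that the shift is a power series in $Z\alpha$ and $(Z\alpha)^2\ln Z\alpha$ that converges for small $Z\alpha$, uniformly in $n$. Exactly $(\lfloor N/2\rfloor-1)^2$ source parameters enter the spectrum through order $(Z\alpha)^N$, and we give closed formulae in terms of them through order $(Z\alpha)^9$. For an arbitrary spherical charge distribution we obtain the complete contributions of orders $(Z\alpha)^7$ and $(Z\alpha)^8$ to every level.}

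\begin{document}
\maketitle

\section{Introduction}

A nucleus is usually much smaller than the orbit of a lepton bound to it, so its structure affects atomic levels through only a few numbers. As measurements improve, one needs to know how many such numbers there are, how the levels depend on them, and whether the expansion that defines them converges.

Point-particle effective field theory (PPEFT) approaches these questions by replacing the nucleus with a boundary condition on a small sphere. Burgess, Hayman, Rummel and Zalav\'ari \cite{PPEFT3} developed it for a Dirac fermion of mass $m$ bound to a source of charge $Ze$ and size $R$. They found the leading shift of the $j=\frac12$ levels, of order $m^3R^2(Z\alpha)^4$ for $S$ states, and the corrections of relative order $mRZ\alpha$ and $(Z\alpha)^2$. Later papers \cite{Helium,Spin} expressed these results through renormalization-group (RG) invariants and included nuclear spin, at the same accuracy.

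For a general static charge distribution the expansion is known through order $(Z\alpha)^6$ at fixed $mR$, from the work of Friar \cite{Friar} and of Pachucki, Patk\'o\v{s} and Yerokhin \cite{PPY}. More is known in special cases: to all orders in $Z\alpha$ at leading order in $R$ \cite{Shabaev}, in first-order nonrelativistic perturbation theory \cite{Stryker}, and for particular distributions \cite{Deck,Nickel}. The general $(Z\alpha)^7$ term has been missing. Rathi {\em et al.}\ \cite{Rathi} find that the unknown terms starting at this order reach the accuracy goals of current muonic-atom experiments around $Z=3$--$7$.

Here we treat all orders, and obtain three results. First, the shift of a level with principal quantum number $n$ and orbital angular momentum $\ell$ has the form
\begin{equation}\label{series}
 \delta\omega=\frac{m(Z\alpha)^{2\ell+4}}{n^3}\sum_{a,b\ge0}e_{ab}(n)\,(Z\alpha)^a\Bigl[(Z\alpha)^2\ln(2mLZ\alpha)\Bigr]^b ,
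\end{equation}
where $L$ is any fixed nuclear length, and this series converges in a domain independent of $n$. Second, we count the source parameters at every order, and give the shifts explicitly through $(Z\alpha)^9$ in terms of nine of them. Third, we match these parameters to an arbitrary charge distribution. This gives the complete $(Z\alpha)^7$ shift, eqs.~\eqref{S7} and \eqref{P7}, and the complete $(Z\alpha)^8$ shift, eqs.~\eqref{S8}--\eqref{CP}.

Our starting point is a known one. Exact quantization conditions for the Dirac--Coulomb problem with a modified core appear in \cite{Johnson,PPEFT3,Gallone}. Writing them with Coulomb functions analytic in the energy is the method of quantum-defect theory \cite{Seaton,Johnson} and of Trueman's nonrelativistic level-shift expansion \cite{Trueman}. We choose these functions to be analytic in $Z\alpha$ as well, which separates all the logarithms from the physics of the source.

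As in \cite{PPEFT3}, the source is infinitely heavy, spinless and parity preserving, and the Dirac equation is treated without radiative corrections.

Section \ref{sec:bulk} constructs the bulk solutions, and Section \ref{sec:bc} extracts the invariant content of the boundary condition. Section \ref{sec:shifts} proves \eqref{series} and gives the general formulae. Section \ref{sec:ex} treats charge distributions, and Section \ref{sec:sum} summarizes. Two appendices contain the longer expansions and integrals.

\section{Field equations}\label{sec:bulk}

We write $z:=Z\alpha$ and use units with $L=1$. Orders in $z$ are counted at fixed $m$, which suits muons and includes every term needed for electrons at the same order.

\subsection{Radial equations}

Let $F/r$ and $G/r$ be the radial functions of a mode of energy $\omega$ in the potential $-zw(r)$. The pair $\Phi=(F,G)$ obeys
\begin{equation}\label{radial}
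 F'=-\frac Kr\,F+(m+\omega+zw)\,G\,,\qquad G'=\frac Kr\,G+(m-\omega-zw)\,F\,,
\end{equation}
with $w=1/r$ outside the source. Here $k:=|K|=j+\frac12$, with $\ell=k-1$ for $K<0$ and $\ell=k$ for $K>0$. The Wronskian $[\Phi_1,\Phi_2]:=F_1G_2-G_1F_2$ of two solutions is constant. We define
\begin{gather}
 \zeta=\sqrt{k^2-z^2}\,,\qquad \delta=k-\zeta\,,\qquad \lambda=\ell-\delta\,,\qquad E=m-\omega\,,\nonumber\\
 \kappa=\sqrt{m^2-\omega^2}\,,\qquad \eta=2z\omega\,,\qquad x=\frac{\eta}{2\kappa}\,,\qquad \mu_\pm=m\pm\frac{k\omega}{\zeta}\,.
\end{gather}
Physical couplings are taken in the range $0<z<\sqrt3/2$, so that $0<\delta<\frac12$.

For $w=1/r$ we use the standard constant transformation that diagonalizes the $1/r$ terms \cite{Biedenharn}. Setting $F=u+tv$ and $G=tu+v$ with $t={\rm sgn}(K)\,z/(k+\zeta)$ gives
\begin{equation}\label{uv}
 u'=Wu+\mu_+v\,,\qquad v'=-Wv+\mu_-u\,,\qquad W=-{\rm sgn}(K)\left(\frac\zeta r-\frac{\eta}{2\zeta}\right),
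\end{equation}
and hence
\begin{equation}\label{whit}
 u''=\left[\frac{\lambda(\lambda+1)}{r^2}-\frac\eta r+\kappa^2\right]u\,.
\end{equation}
We write $\Phi[u]$ for the Dirac solution built from $u$ and $v=(u'-Wu)/\mu_+$. The Wronskian of two such solutions is $(1-t^2)(u_1u_2'-u_1'u_2)/\mu_+$.

\subsection{Bulk solutions}

The Frobenius solutions of \eqref{whit} are $u_+=r^{\lambda+1}\sum_i u^+_ir^i$ and $u_-=r^{-\lambda}\sum_i u^-_ir^i$, where $u_0^\pm=1$ and
\begin{equation}\label{frob}
 i\bigl[i\pm(2\lambda+1)\bigr]u^\pm_i=-\eta\,u^\pm_{i-1}+\kappa^2u^\pm_{i-2}\,.
\end{equation}
Regard $\delta$, $\eta$ and $\kappa^2$ for the moment as independent. At fixed $r>0$ both solutions are entire in $\eta$ and $\kappa^2$. They are holomorphic for $|\delta|<\frac12$, except that $u_-$ has a simple pole at $\delta=0$, coming from $i=2\ell+1$. This pole causes the factors of $1/(Z\alpha)^2$ met in \cite{PPEFT3}, and we now remove it.

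The solution that decays at infinity is a Whittaker function. Its connection formula \cite[eq.~13.14.33]{DLMF} reads
\begin{equation}\label{conn}
 \frac{(2\kappa)^\lambda\,\Gamma(\lambda+1-x)}{\Gamma(2\lambda+1)}\,W_{x,\lambda+\frac12}(2\kappa r)
 =u_-+(2\kappa)^{2\lambda+1}\frac{\Gamma(-2\lambda-1)\,\Gamma(\lambda+1-x)}{\Gamma(2\lambda+1)\,\Gamma(-\lambda-x)}\,u_+\,.
\end{equation}
Put $x=n-\delta+y$, with $n>\ell$ an integer. The reflection formula for $\Gamma$ turns the right-hand side into
\begin{equation}\label{decay}
 u_-+\pi PX\,(\cot2\pi\delta-\cot\pi y)\,u_+\,,
\end{equation}
where
\begin{align}
 P&:=\frac{\eta}{(2\ell)!\,(2\ell+1)!}\prod_{i=1}^{\ell}\bigl[\eta^2-4(i-\delta)^2\kappa^2\bigr]\,,\\
 X&:=(2\kappa)^{-2\delta}\;\frac{\Gamma(x+1-\delta)}{x\,\Gamma(x+\delta)}\;\frac{(2\ell)!\,(2\ell+1)!}{\Gamma(2\lambda+1)\,\Gamma(2\lambda+2)}\,.\label{X}
\end{align}
For non-integer $x$ the left-hand side of \eqref{conn} is regular at $\delta=0$, where $X=1$. The pole therefore cancels in
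\begin{equation}
 \theta:=u_-+\frac{P}{2\delta}\,u_+\,.
\end{equation}
By analytic continuation it cancels for all $\eta$ and $\kappa^2$.

Our basis of Dirac solutions is
\begin{equation}\label{basis}
 \Psi:=N_K\,\Phi[u_+]\,,\qquad \Theta:=-\frac{\mu_+\,\Phi[\theta]}{(1-t^2)(2\lambda+1)N_K}\,,\qquad [\Psi,\Theta]=1\,,
\end{equation}
with $N_K=1$ for $K<0$ and $N_K=\mu_+/(2\lambda+1)$ for $K>0$. Thus $F_\Psi\simeq r^\zeta$ at small $r$ if $K<0$, and $G_\Psi\simeq r^\zeta$ if $K>0$.

The division by $\mu_+$ in $v$ produces no singularity. Indeed, at $\mu_+=0$ the function $\exp\int W$ equals $u_+$ for $K<0$, and equals $\theta=u_-$ for $K>0$, where $P$ vanishes. Hence $\Psi$ and $\Theta$ are holomorphic in $z$ near $z=0$, and entire in $m$ and $\omega$. At $z=0$, $\Psi$ is the free solution regular at the origin.

\section{Boundary conditions and their invariant content}\label{sec:bc}

\subsection{Matching to the source}\label{sec:match}

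In PPEFT the source action fixes the ratio $\beta=G/F$ (for $K<0$) or $\beta=F/G$ (for $K>0$) at a radius $r=\epsilon$ outside the source \cite{PPEFT3}. Derivative couplings make $\beta$ depend on the energy. We make the following assumption in each channel:

\medskip\noindent{\em The function $\beta(z,E)$ is holomorphic near $z=E=0$, is real for real arguments, and at $z=0$ takes the value belonging to the regular free solution.}\medskip

The exterior solution $\Phi$ that obeys the boundary condition can be written
\begin{equation}\label{Adef}
 \Phi\propto\Psi+zA\,\Theta\,,\qquad A(z,E)=\frac{[\Psi,\Phi]}{z\,[\Phi,\Theta]}=\sum_{i\ge0}A_i(z)\,E^i\,.
\end{equation}
The Wronskians may be evaluated at $r=\epsilon$, with $\Phi=(1,\beta)$ or $(\beta,1)$. At $z=0$ the first vanishes and the second does not, so $A$ is holomorphic near $z=E=0$. Conversely, every real holomorphic $A$ defines a boundary condition of the assumed type. In the notation of \cite{PPEFT3}, $A(0,0)=\epsilon^2(\hat g_1+\frac12)$ for $S$ states.

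Static charge distributions also define such a function $A$, even when they have tails. Suppose $w$ is bounded and $w-1/r=\cO(e^{-r/R})$. The regular solution $\Phi$, normalized to $r^k$ at the origin, solves a Volterra equation and is entire in $z$, $m$ and $E$. From \eqref{radial},
\begin{equation}
 [\Psi,\Phi]'=z\left(\frac1r-w\right)\Psi\cdot\Phi\,,\qquad [\Phi,\Theta]'=-z\left(\frac1r-w\right)\Theta\cdot\Phi\,.
\end{equation}
The coefficient matrix of \eqref{radial} tends to one with eigenvalues $\pm\kappa$, so for small $|E|$ all solutions are $\cO(e^{r/4R})$. Both Wronskians therefore converge uniformly as $r\to\infty$, with errors $\cO(e^{-r/2R})$. Their limits define a holomorphic $A$, and $\Phi$ differs from a multiple of $\Psi+zA\Theta$ by $\cO(e^{-r/4R})$. This difference does not affect normalizability, so our results apply to Fermi, Gaussian and exponential distributions.

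By \eqref{basis}, the solution \eqref{Adef} has $u\propto u_+-(Y/P)\,\theta$, where
\begin{equation}\label{Ydef}
 Y:=\cD A\,,\qquad \cD:=\frac{z\,\mu_+P}{(1-t^2)(2\lambda+1)N_K^2}\,.
\end{equation}
Since $\omega=mx/\sqrt{x^2+z^2}$, the factor $\cD$ is $m^{2k}z^{2\ell+2}$ times a holomorphic function of $z^2$ and $1/x^2$. For $S$ states,
\begin{equation}\label{DS}
 \cD=\frac{z^2\omega\,(\omega+m\zeta)(1+\zeta)}{\zeta^2\,(2\zeta-1)}\,.
\end{equation}

\subsection{RG flow}

The function $A$ is a ratio of Wronskians and so does not depend on $\epsilon$. It does depend on the reference length. With $L$ restored, the physical solution is $u\propto u_--PL^{2\delta}\,[1/Y-1/(2\delta)]\,u_+$. Requiring this to be independent of $L$ gives
\begin{equation}\label{RG}
 L\frac{{\rm d}Y}{{\rm d}L}=Y\,(2\delta-Y)\,.
\end{equation}
This equation is exact at every energy and in every channel. Its fixed points $Y=0$ and $Y=2\delta$ select $u_+$ and $u_-$, and correspond to the infrared and ultraviolet fixed points of \cite{PPEFT3}.

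\section{Energy shifts to all orders}\label{sec:shifts}

\subsection{The quantization condition}

A bound state occurs when \eqref{decay} is proportional to $u_+-(Y/P)\theta$. This happens exactly when
\begin{equation}\label{master}
 (1+QY)\sin\pi y=\pi XY\cos\pi y\,,\qquad Q:=\pi X\cot2\pi\delta-\frac1{2\delta}\,,
\end{equation}
with $X$, $Y$ and $Q$ evaluated at $x=n-\delta+y$. A point source has $Y=0$ and $y=0$. The shift from the point-source level is therefore
\begin{equation}\label{dw}
 \delta\omega=mz^2\int_0^y\frac{{\rm d}y'}{\bigl[(n-\delta+y')^2+z^2\bigr]^{3/2}}\,.
\end{equation}

\subsection{Convergence of the expansion}

Treat $z$ and $\tau:=z^2\ln(2mz)$ as independent complex variables, and let $|y|\le\frac14$. Using $2\kappa=2mz/\sqrt{x^2+z^2}$, eq.~\eqref{X} becomes
\begin{align}
 \ln X={}&-\frac{2\tau}{k+\zeta}+\delta\ln(x^2+z^2)-\delta\int_0^1{\rm d}s\,\bigl[\psi(x+1-s\delta)+\psi(x+s\delta)\bigr]\nonumber\\
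 &+\ln\frac{(2\ell)!\,(2\ell+1)!}{\Gamma(2\lambda+1)\,\Gamma(2\lambda+2)}\,,
\end{align}
where $\psi$ is the digamma function. For small $z$ the arguments of $\psi$ have real part at least $\frac12$. In that half-plane $\psi(\xi)-\ln\xi$ is bounded, so the logarithms of $x$ cancel up to a bounded remainder. Also $E=\cO(z^2)$ stays in the domain of $A$. It follows that $X$, $z^2Q$ and $Y/z^{2\ell+2}$ are holomorphic in $(z,\tau,y)$, with
\begin{equation}\label{bounds}
 X-1=\cO(|\tau|+|z|^2)\,,\qquad z^2Q=\cO(|\tau|+|z|^2)\,,\qquad Y=\cO(|z|^{2\ell+2})\,,
\end{equation}
uniformly in $n$.

We can thus choose $z_0,\tau_0>0$, independent of $n$, such that $|QY|\le\frac12$ for $|z|\le z_0$ and $|\tau|\le\tau_0$. After decreasing $z_0$ if necessary, \eqref{master} is equivalent to
\begin{equation}\label{fix}
 y=\cF(y):=\frac1\pi\arctan\left(\frac{\pi XY}{1+QY}\right),
\end{equation}
where $\cF$ is holomorphic and $|\cF|\le B:={\rm const}\times|z|^{2\ell+2}\le\frac18$. By Rouch\'e's theorem there is exactly one root in $|y|<\frac14$. Being unique, it is real when $z$ and $\tau$ are. Lagrange's inversion formula gives it as
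\begin{equation}\label{lagrange}
 y=\sum_{i\ge1}\frac1{i!}\left[\frac{{\rm d}^{i-1}}{{\rm d}y^{i-1}}\,\cF(y)^i\right]_{y=0}.
\end{equation}
By Cauchy's estimate the $i$th term is at most $(4B)^i/4i$, so the sum converges uniformly. Hence $y/z^{2\ell+2}$ is holomorphic in $(z,\tau)$ and bounded uniformly in $n$. Inserting this in \eqref{dw} proves the following.

\medskip\noindent{\em In each channel, for $0<z<z_0$ and $z^2|\ln(2mz)|<\tau_0$, and for every $n>\ell$, there is exactly one level with $|y|<\frac14$. Its shift is the sum of the series \eqref{series}, whose coefficients obey $|e_{ab}(n)|\le{\rm const}\times z_0^{-a}\tau_0^{-b}$ with a constant independent of $n$.}\medskip

The constants depend only on the channel, on an upper bound for $m$, and on the domain and size of $A$. For a fixed charge distribution $A$ is also holomorphic in $m$, including at $m=0$. The constants can then be chosen uniformly for bounded $m$, so they do not deteriorate for electrons.

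Setting $z=0$ at fixed $\tau$ sums the leading logarithms. For $S$ states $X\to e^{-\tau}$ and $z^2Q\to e^{-\tau}-1$, so
\begin{equation}
 \sum_{b}e_{0b}\,\tau^b=\frac{g\,e^{-\tau}}{1+g\,(e^{-\tau}-1)}\,,\qquad g:=4m^2A(0,0)\,.
\end{equation}

\subsection{Energy shifts through order $(Z\alpha)^9$}

We now expand \eqref{fix}, writing $\nu^2:=(n-\delta)^2+z^2$.

\subsubsection*{States with $\ell\ge1$}

Here $y=\cO(z^{2\ell+2})$ and $QY=\cO(z^{2\ell+2}\ln z)$, so the first term of \eqref{lagrange} suffices:
\begin{equation}\label{genP}
 \delta\omega=\frac{mz^2}{\nu^3}\,\bigl(X\cD A\bigr)_{x=n-\delta}+\cO(z^{4\ell+6}\ln z)\,.
\end{equation}

\subsubsection*{States with $\ell=0$}

Now $Y$ and $\delta$ are both $\cO(z^2)$. With $\gamma$ Euler's constant and $\Lambda(x):=\ln2\kappa+\psi(x)+1/(2x)+2\gamma-1$, we have
\begin{equation}
 \ln X=-2\delta\Lambda-\delta^2\left(\frac1{2x^2}+\frac{2\pi^2}3-2\right)+\cO(\delta^3)\,,\qquad \pi\cot2\pi\delta=\frac1{2\delta}-\frac{2\pi^2\delta}3+\cO(\delta^3)\,.
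\end{equation}
To third order in $Y$ and $\delta$, eq.~\eqref{fix} reads $y=XY(1-QY+Q^2Y^2)-\pi^2Y^3/3$, or
\begin{equation}
 y=Y+Y(Y-2\delta)\left[\Lambda+(Y-\delta)\left(\Lambda^2-\frac{\pi^2}3\right)-\delta+\frac{\delta}{4x^2}\right]+\cO(z^8\ln^3z)\,.
\end{equation}
The right-hand side still depends on $y$ through $x$. To remove this dependence define
\begin{equation}
 \Lambda_n:=\ln\frac{2mz}n+\psi(n)+\frac1{2n}+2\gamma-1\,,\qquad S_n:=\psi'(n)-\frac1n-\frac1{2n^2}-\frac{\pi^2}3\,,
\end{equation}
and let $Y_0$ be the value of $Y$ at $E=0$. Then $x=n-\delta+Y_0+\cO(z^4\ln z)$, and to the same accuracy $\Lambda=\Lambda_n+(Y_0-\delta)(S_n+\pi^2/3)-\delta/n^2$. Since ${\rm d}Y/{\rm d}x=\cO(z^4)$, we may replace $Y$ by its value $\bar Y$ at $x=n-\delta+Y_0$. Expanding \eqref{dw} as well gives
\begin{align}
 y&=\bar Y+\bar Y(\bar Y-2\delta)\left[\Lambda_n+(\bar Y-\delta)(\Lambda_n^2+S_n)-\delta\left(1+\frac3{4n^2}\right)\right]+\cO(z^8\ln^3z)\,,\label{genSy}\\
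 \delta\omega&=\frac{mz^2y}{\nu^3}\left[1-\frac{3(n-\delta)\,y}{2\nu^2}+\frac{2y^2}{n^2}\right]+\cO(z^{10})\,.\label{genS}
\end{align}

Eqs.~\eqref{genP}, \eqref{genSy} and \eqref{genS} give every level through order $z^9$. They require $A_0$, $A_1$ and $A_2$ for $S$ states, $A_0$ and $A_1$ for each $P$ channel, and $A_0$ for each $D$ channel.

\subsection{Counting the source parameters}

Consider two sources with $A\ne\tilde A$ in some channel. Write $A-\tilde A=\sum\alpha_{ai}\,z^aE^i$, and let $d$ be the least value of $a+2i$ that occurs. By \eqref{bounds}, $\partial\cF/\partial Y=1+\cO(z^2\ln z)$ and $\cF'(y)=\cO(z^2)$. Subtracting the two versions of \eqref{fix} therefore gives $y-\tilde y=(Y-\tilde Y)[1+\cO(z^2\ln z)]$, with $Y$ and $\tilde Y$ taken at the same $x$. Hence
\begin{equation}
 \omega-\tilde\omega={\rm const}\times\frac{z^{2\ell+4+d}}{n^3}\prod_{b=1}^{\ell}\left(1-\frac{b^2}{n^2}\right)\sum_{a+2i=d}\alpha_{ai}\left(\frac m{2n^2}\right)^{i}+o(z^{2\ell+4+d})\,,
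\end{equation}
with a nonzero constant. The sum is a nonzero polynomial in $1/n^2$, so it cannot vanish for all $n$. The two spectra thus agree through order $z^N$ if and only if $2\ell+4+d>N$.

It follows that $A_i$ matters at this order exactly when $2\ell+4+2i\le N$, and that a change in one such coefficient cannot be compensated by the others. With $M:=\lfloor N/2\rfloor-1$ and $N\ge4$, a channel with $\ell<M$ has $M-\ell$ of them. There is one channel for $\ell=0$ and two for each $\ell\ge1$, so the total is
\begin{equation}
 M+2\sum_{\ell=1}^{M-1}(M-\ell)=\bigl(\lfloor N/2\rfloor-1\bigr)^2 .
\end{equation}
For $N=4,5$ this is the single parameter of \cite{Helium,Spin}. From $N=6$ on it exceeds the count given there, because we allow general energy dependence and treat all channels as independent.

\section{Examples}\label{sec:ex}

\subsection{General charge distributions}

Let $w$ be the potential of a spherical density $\rho$ of unit total charge that decays at least exponentially, and assume $w$ is bounded. We write $\langle r^a\rangle$ for the moments of $\rho$, and $r_p^2=\langle r^2\rangle$.

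\subsubsection{Matching by finite parts}\label{sec:fp}

Define
\begin{equation}
\begin{aligned}
 H&=r^{2k}\frac{G}{zF}\,,& p&=z(m+\omega)\,,& q&=\frac{m-\omega}z &&\qquad(K<0)\,,\\
 H&=-r^{2k}\frac{F}{zG}\,,& p&=-z(m-\omega)\,,& q&=-\frac{m+\omega}z &&\qquad(K>0)\,.
\end{aligned}
\end{equation}
In both cases \eqref{radial} becomes the Riccati equation $H'=r^{2k}(q-w)-(p+z^2w)H^2/r^{2k}$, with $H(0)=0$. Its solution is $H=\sum H_{abc}(r)\,p^aq^bz^{2c}$, where $H_{000}=-\int_0^r r^{2k}w\,{\rm d}r$, $H_{010}=r^{2k+1}/(2k+1)$, and otherwise
\begin{equation}\label{rec}
 H_{abc}=-\int_0^r\frac{{\rm d}r}{r^{2k}}\Bigl[(H^2)_{a-1,b,c}+w\,(H^2)_{a,b,c-1}\Bigr]\,.
\end{equation}
By induction $H_{abc}$ vanishes unless $b\le a+c+1$, and $H_{a,a+1,0}$ is a pure positive power of $r$. Only finitely many terms therefore contribute at each order in $z$ when $E=\cO(z^2)$.

Also by induction, at large $r$ each $H_{abc}$ is a polynomial in $r$, $1/r$ and $\ln r$, up to exponentially small terms. We call its constant term the finite part, $C_{abc}$, and define the formal series
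\begin{equation}
 C:=\sum C_{abc}\,p^aq^bz^{2c}\,.
\end{equation}
The numbers $C_{abc}$ depend only on $\rho$, $k$ and $L$.

To relate $C$ to $A$, let $H_\Psi$ be the function $H$ formed from $\Psi$. It contains only positive powers of $r$. For $K<0$ and large $r$, eq.~\eqref{Adef} gives
\begin{equation}\label{HA}
 H-H_\Psi=\frac{r^{2k}}{F_\Psi^2}\,\frac{A}{1+AJ}\,,\qquad J:=\frac{zF_\Theta}{F_\Psi}\,,
\end{equation}
and the same holds for $K>0$ with $F$ replaced by $G$. By \eqref{frob}, the coefficient of $r^i$ in $r^{-\ell-1}u_+$ or in $r^\ell\theta$ is homogeneous of degree $i$ in $\eta$ and $\kappa$, and so is $\cO(z^i)$. The coefficient of $r^i$ is then $\cO(z^i)$ in $r^{2k}/F_\Psi^2$ and $\cO(z^{i+2\ell+2})$ in $J$. Each power of $J$ thus suppresses the finite part of \eqref{HA} by $z^{2\ell+2}$, and
\begin{equation}
 A=C+\cO(z^{2\ell+2})\,.
\end{equation}
This is all that \eqref{genP} requires. For $S$ states two more terms are needed, and Appendix \ref{app:S} finds
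\begin{equation}\label{YC}
 Y=\cD C-\frac{3+7\delta}2\,(\cD C)^2+\left(\frac{23}6-\frac1{12x^2}\right)(\cD C)^3+\cO(z^8)\,.
\end{equation}

\subsubsection{Energy shifts through order $(Z\alpha)^8$}

We now insert these relations into \eqref{genP}, \eqref{genSy} and \eqref{genS}. The intermediate steps are in Appendix \ref{app:S}. With
\begin{equation}
 \cL_n:=\ln\frac{2mz}n+\psi(n)+2\gamma-\frac1n-\frac52\,,\qquad \cM_n:=\cL_n+\frac9{4n^2}\,,
\end{equation}
the result for $S$ states is
\begin{align}\label{S8}
 \delta\omega(nS)=\frac{4m^3z^4}{n^3}\biggl\{&C\left[1-z^2\cM_n+\frac{z^4}2\left(\cM_n^2-\frac{\cM_n}2+S_n+\frac{19}8+\frac5{2n^2}-\frac9{2n^3}+\frac{37}{16n^4}\right)\right]\nonumber\\
 &+4m^2z^2C^2\left[\cL_n-\frac{3z^2}2\left(\cL_n^2+\frac{2\cL_n}{n^2}+S_n+\frac94-\frac2{n^3}\right)\right]\nonumber\\
 &+16m^4z^4C^3\left[\cL_n^2+S_n+\frac{19}{12}-\frac1{3n^2}\right]-\frac{m^4z^4\,r_p^2\langle r^4\rangle}{45n^3}\biggr\}\,.
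\end{align}
For $P$ and $D$ states,
\begin{align}
 \delta\omega(nP_{1/2})&=\frac{m^3z^6(n^2-1)}{n^5}\,C\left[1-z^2\left(\cL_n-\frac12+\frac7{4n^2}+\frac1{n^2(n+1)}\right)\right],\label{P18}\\
 \delta\omega(nP_{3/2})&=\frac{4m^5z^6(n^2-1)}{9n^5}\,C\left[1-\frac{z^2}2\left(\cL_n-\frac{17}{12}+\frac{13}{2n^2}-\frac1{n(n+1)}\right)\right],\label{P38}\\
 \delta\omega(nD_j)&=\frac{z^8(n^2-1)(n^2-4)}{n^7}\left[\frac{m^7\langle r^6\rangle}{9450}+\delta_{j,3/2}\,\frac{m^5\langle r^4\rangle}{720}\right].\label{D8}
\end{align}
The errors are $\cO(z^9\ln^2z)$, and higher waves are not shifted at this order.

In these formulae $C$ is taken at the point-source energy. For $S$ states $p=2mz[1-z^2/(4n^2)+\cdots]$ and $pq=m^2z^2/\nu^2$, so
\begin{align}\label{CS}
 C={}&C_{000}+2mz\,C_{100}+z^2\left[C_{001}+m^2\left(4C_{200}+\frac{C_{110}}{n^2}\right)\right]\nonumber\\
 &+z^3\left[m\left(2C_{101}+\frac{C_{011}-C_{100}}{2n^2}\right)+m^3\left(8C_{300}+\frac{2C_{210}}{n^2}\right)\right]\nonumber\\
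 &+z^4\biggl[C_{002}+m^2\left(4C_{201}+\frac{C_{111}-2C_{200}}{n^2}+\frac{4(n-1)C_{110}+C_{021}}{4n^4}\right)\nonumber\\
 &\qquad\quad+m^4\left(16C_{400}+\frac{4C_{310}}{n^2}+\frac{C_{220}}{n^4}\right)\biggr]\,.
\end{align}
For $P_{3/2}$ states $C$ is the first line of \eqref{CS}, with the finite parts computed for $k=2$. For $P_{1/2}$ states $k=1$ and
\begin{align}\label{CP}
 C={}&C_{000}+4m^2C_{021}-z\bigl(2m\,C_{011}+8m^3C_{032}\bigr)\nonumber\\
 &+z^2\left[C_{001}+m^2\left(4C_{022}+\frac{C_{110}-2C_{021}}{n^2}\right)+m^4\left(16C_{043}+\frac{4C_{131}}{n^2}\right)\right].
\end{align}

\subsubsection{Moments and the $(Z\alpha)^7$ term}

Most of the finite parts needed at seventh order are simple moments. Define
\begin{equation}
 \langle r^a\rangle_{(2)}:=\iint\rho\,\rho'\,|{\bf r}-{\bf r}'|^a\,,\qquad
 N_5:=\iint\rho\,\rho'\,|{\bf r}-{\bf r}'|^3\bigl(r^2+r'^2+3\,{\bf r}\cdot{\bf r}'\bigr)\,,
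\end{equation}
where $\rho'=\rho(r')$ and both integrals run over space. Appendix \ref{app:fp} shows that for $k=1$
\begin{gather}
 C_{000}=\frac{r_p^2}6\,,\qquad C_{110}=3C_{021}=\frac{\langle r^4\rangle}{60}\,,\qquad C_{100}=-3C_{011}=-\frac{\langle r^3\rangle_{(2)}}{24}\,,\nonumber\\
 C_{210}=-\frac{\langle r^5\rangle_{(2)}}{540}-\frac{N_5}{360}\,,\qquad C_{032}=\frac{N_5}{1080}\,,\label{moments}
\end{gather}
while $C_{000}=\langle r^4\rangle/20$ and $C_{100}=-N_5/120$ for $k=2$.

The terms of order $z^4$ and $z^5$ are then the charge-radius and Friar terms \cite{Friar}. Those of order $z^6$ reproduce eqs.~(68)--(70) of \cite{PPY}, with the two effective radii used there given by
\begin{equation}\label{radii}
 \ln r_{C1}=\frac{36\,C_{200}}{r_p^4}-\frac92\,,\qquad \ln r_{C2}=\frac12-\frac{6\,C_{001}}{r_p^2}\,.
\end{equation}

The terms of order $z^7$ are
\begin{align}
 \delta\omega^{(7)}(nS)={}&\frac{m^4z^7}{n^3}\left[\frac{\langle r^3\rangle_{(2)}}3\left(\cL_n+\frac{31}{12n^2}\right)+8C_{101}\right]\nonumber\\
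 &-\frac{m^6z^7}{n^3}\left[\frac49\,r_p^2\,\langle r^3\rangle_{(2)}\,\cL_n+\frac{2\langle r^5\rangle_{(2)}+3N_5}{135\,n^2}-32C_{300}\right],\label{S7}\\
 \delta\omega^{(7)}(nP_j)={}&-\frac{z^7(n^2-1)}{n^5}\left[\frac{m^6N_5}{135}+\delta_{j,1/2}\,\frac{m^4\langle r^3\rangle_{(2)}}{36}\right],\label{P7}
\end{align}
and there are none for $\ell\ge2$. The constants $C_{101}$ and $C_{300}$ cancel from $n^3\delta\omega^{(7)}(nS)-\delta\omega^{(7)}(1S)$. This difference and both $P$-wave shifts are therefore fixed by moments alone.

As a check, linearize in $\rho$ about a point charge. Both $\langle r^5\rangle_{(2)}$ and $N_5$ become $2\langle r^5\rangle$, so the coefficient of $m^6z^7\langle r^5\rangle/n^5$ in \eqref{S7} is $-2/27$. This agrees with the first-order nonrelativistic coefficients in Table I of \cite{Stryker}.

\subsection{Specific distributions}

\subsubsection*{Charged shell and uniform sphere}

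For these two distributions, with $L=R=1$, Appendix \ref{app:fp} gives the following values.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|ccccccccc}
 &$r_p^2$&$\langle r^3\rangle_{(2)}$&$\langle r^5\rangle_{(2)}$&$N_5$&$C_{001}$&$C_{200}$&$C_{101}$&$C_{300}$&$C_{002}$\\ \hline
 shell&$1$&$\frac{16}5$&$\frac{64}7$&$\frac{16}7$&$\frac4{45}$&$\frac{53}{560}$&$-\frac{11}{63}$&$-\frac{176}{2835}$&$\frac{1133}{30240}$\\
 sphere&$\frac35$&$\frac{32}{21}$&$\frac{32}{11}$&$\frac{64}{77}$&$\frac{1343}{17325}$&$0.032902$&$-0.096171$&$-0.015158$&$0.045347$
\end{tabular}
\end{center}
They fix the whole seventh order, and also the $m^3R^2z^8$ term that dominates the eighth order for electrons. The combination $\frac52+6C_{001}/r_p^2$ equals $\frac{91}{30}$ and $\frac{22697}{6930}$ in the two cases, which are the constants found in \cite{PPEFT3}.

For the shell, with $R$ restored and $\ln(2mRz/n)$ in $\cL_n$,
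\begin{equation}
 \delta\omega^{(7)}(nS)=\frac{m^4R^3z^7}{n^3}\left[\frac{16}{15}\cL_n-\frac{88}{63}+\frac{124}{45n^2}-(mR)^2\left(\frac{64}{45}\cL_n+\frac{5632}{2835}+\frac{176}{945n^2}\right)\right].
\end{equation}
For $n=1$ this can be checked without the connection formula. Since $\mu_-$ vanishes at the point-source ground state, the equation for $v/u$ that follows from \eqref{uv} can be integrated inwards by iteration and matched to the interior Bessel solution. Doing so reproduces both the $m^4R^3$ and the $m^6R^5$ term.

\subsubsection*{Exponential distribution}

The case $\rho=e^{-r}/8\pi$ tests the treatment of tails. Here $r_p^2=12$ and $H_{000}=2-\frac12r^2-\frac12(r+2)^2e^{-r}$. Writing $\fp$ for the finite part of $\int_0^r{\rm d}r$, an integration by parts gives
\begin{equation}
 C_{001}=\frac12+\frac43\,\fp\frac{H_{000}^3}{r^5}=2\gamma+2\ln\frac38-\frac{175}{216}\,.
\end{equation}
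Eq.~\eqref{radii} then gives $r_{C2}/r_p=1.068497$, the value in Table I of \cite{PPY}.

\section{Summary}\label{sec:sum}

In the basis \eqref{basis} a compact source is described, in each channel, by one function $A(z,E)$ that is holomorphic in the coupling and the energy. All logarithms of $Z\alpha$ come from the single Coulomb factor \eqref{X}. It follows that the finite-size expansion converges for small $Z\alpha$, uniformly in $n$, and that $(\lfloor N/2\rfloor-1)^2$ source parameters enter through order $(Z\alpha)^N$. Eqs.~\eqref{genP}, \eqref{genSy} and \eqref{genS} give the shifts through ninth order, and \eqref{lagrange} generates all higher orders.

For a static charge distribution the parameters follow from the quadratures \eqref{rec}. The seventh-order shifts are \eqref{S7} and \eqref{P7}, and the shifts through eighth order are \eqref{S8}--\eqref{CP}. These go two orders beyond \cite{Friar,PPY}.

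We have proved that the domain of convergence is nonempty, but have not determined its size. The condition \eqref{master} itself is exact for $Z\alpha<\sqrt3/2$. Recoil and radiative corrections must be added separately, as must any part of the nuclear polarization that cannot be represented by an analytic boundary condition.

\appendix

\section{Matching and expansion formulae}\label{app:S}

\subsection{The $S$-wave relation between $C$ and $Y$}

For $K=-1$ write $AJ=-Y\cJ$ in \eqref{HA}. Using $u_+\theta'-u_+'\theta=-(2\zeta-1)$,
\begin{equation}
 \eta\,\cJ=\frac\theta{u_+}-\frac{t\,(2\zeta-1)}{\mu_+u_+F_\Psi}\,,\qquad \frac t{\mu_+}=-\frac\delta\eta\,\bigl[1+\cO(\delta)\bigr]\,.
\end{equation}
Logarithms do not contribute to finite parts, so we set $\ln r=0$ after expanding in $\delta$. From \eqref{frob} and $F_\Psi=u_+[1+t\mu_-r/(2\zeta+1)+\cdots]$ we find
\begin{gather}
 \frac{r^2}{F_\Psi^2}=1+f_1r+f_2r^2+\cdots\,,\qquad \frac\theta{u_+}=\frac1r+\frac\eta{2\zeta}-f_2r+\cdots\,,\nonumber\\
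 f_1=\eta+\delta\left(\frac{5\eta}6+\frac{2\kappa^2}{3\eta}\right),\qquad f_2=\frac{7\eta^2}{12}-\frac{\kappa^2}3\,.
\end{gather}
Here $f_1$ is needed to first order in $\delta$, and the terms containing $f_2$ only at $\delta=0$. The constant terms of $r^2\cJ/F_\Psi^2$ and $r^2\cJ^2/F_\Psi^2$ are respectively
\begin{equation}
 \frac1\eta\left[f_1+\frac\eta{2\zeta}+\frac\delta\eta\,(2f_2+\eta^2)\right]\simeq\frac{3+7\delta}2\,,\qquad
 \frac54-\frac{f_2}{\eta^2}=\frac23+\frac1{12x^2}\,.
\end{equation}
Thus $\cD C=Y+\frac12(3+7\delta)Y^2+[\frac23+1/(12x^2)]Y^3+\cO(z^8)$. Inverting this gives \eqref{YC}.

\subsection{Expansion of the shifts}

Let $s=1/n$, so that $\Lambda_n=\cL_n+\frac32(1+s)$. Let $\hat Y$ be $\cD C$ evaluated at $x=n-\delta+Y_0$. Eqs.~\eqref{genSy}, \eqref{genS} and \eqref{YC} combine to
\begin{align}
 \frac{\nu^3\,\delta\omega}{mz^2}\simeq{}&\hat Y\left[1-2\delta\Lambda_n+2\delta^2\left(\Lambda_n^2+S_n+1+\tfrac34s^2\right)\right]\nonumber\\
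 &+\hat Y^2\left[\cL_n-3\delta\left(\cL_n^2+(2+s)\cL_n+S_n+\tfrac94-s^3\right)\right]
 +\hat Y^3\left[\cL_n^2+S_n+\tfrac{19}{12}-\tfrac13s^2\right].
\end{align}
At leading order the coefficient of $1/x^2$ in $\cD C$ is $z^4(m^4\langle r^4\rangle/15-m^2r_p^2/2)$. Hence
\begin{equation}
 \hat Y=(\cD C)_{x=n-\delta}\left[1+z^4s^3\left(m^2r_p^2-\tfrac2{15}m^4\langle r^4\rangle\right)+\cO(z^5)\right].
\end{equation}
At $x=n-\delta$ we have $\nu^2=n^2-2(n-1)\delta$ and $\omega=m(n-\delta)/\nu$, so \eqref{DS} gives
\begin{equation}
 \ln\frac{n^3\cD}{4m^2z^2\nu^3}=\delta\left(3+3s-\tfrac92s^2\right)+\delta^2\left(\tfrac{11}4+\tfrac72s^2-9s^3+\tfrac{37}8s^4\right)+\cO(\delta^3)\,.
\end{equation}
These three equations and $\delta=\frac12z^2+\frac18z^4+\cdots$ yield \eqref{S8}.

For $\ell=1$ we have $X\simeq1-2\delta(\cL_n+\frac32s-\frac56)$ and $\delta\simeq z^2/2k$, while \eqref{Ydef} gives
\begin{equation}
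 \frac{n^3\cD}{\nu^3z^4(1-s^2)}\simeq
 \begin{cases}
  m^2\left[1+\delta\left(-\frac23+3s-\frac72s^2-\frac{2s^3}{1+s}\right)\right] & (K=1)\,,\\[6pt]
  \frac49m^4\left[1+\delta\left(\frac76+3s-13s^2+\frac{2s^2}{1+s}\right)\right] & (K=-2)\,.
 \end{cases}
\end{equation}
This yields \eqref{P18} and \eqref{P38}. For $\ell=2$, $\cD\simeq z^6(1-s^2)(1-4s^2)$ times $m^4/36$ for $K=2$, or $m^6/225$ for $K=-3$. The corresponding leading values of $C$ are $\langle r^4\rangle/20+2m^2\langle r^6\rangle/525$ and $\langle r^6\rangle/42$, which yields \eqref{D8}.

\section{Finite parts}\label{app:fp}

\subsection{Reduction to moments}

A spherical density is a superposition of shells. For a unit shell of radius $a$,
\begin{equation}\label{shellH}
 H_{000}=-\frac{r^{2k+1}}{(2k+1)\,a}\quad(r<a)\,,\qquad H_{000}=-\frac{r^{2k}}{2k}+\frac{a^{2k}}{2k(2k+1)}\quad(r>a)\,.
\end{equation}
Hence $C_{000}=\langle r^{2k}\rangle/[2k(2k+1)]$ in general. By \eqref{rec}, $H_{021}$ is $(2k+1)^{-2}$ times the function $H_{000}$ for $k+1$.

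Let $I_1$ and $I_2$ denote $H_{000}$ for $k=1$ and $k=2$, so that $I_2'=r^2I_1'$. For $k=2$, $C_{100}=-\fp I_2^2/r^4$. For $k=1$, eq.~\eqref{rec} gives $H_{110}=(I_2-r^2I_1)/3$ and
\begin{equation}
 H_{100}'=-\frac{I_1^2}{r^2}\,,\quad H_{011}'=\frac{(I_1^2)'}{3r}\,,\quad H_{032}'=\frac{(I_2^2)'}{27r^3}\,,\quad H_{210}'=-\frac{2I_1H_{110}}{r^2}-\frac{2r}3H_{100}\,.
\end{equation}
On integrating by parts the boundary terms have no constant part, and so
\begin{gather}
 C_{100}=-3C_{011}=-\fp\frac{I_1^2}{r^2}\,,\qquad C_{032}=\frac19\,\fp\frac{I_2^2}{r^4}\,,\nonumber\\
 C_{210}=\frac13\,\fp\left[\left(I_1-\frac{I_2}{r^2}\right)^2-\frac{I_2^2}{r^4}\right].
\end{gather}
The three integrals are bilinear in $\rho$. For two shells of radii $a\le b$, eq.~\eqref{shellH} gives their kernels:
\begin{align}
 \fp\frac{I_1^2}{r^2}&\ \to\ \frac1{24}\left(b^3+2a^2b+\frac{a^4}{5b}\right),\nonumber\\
 \fp\left(I_1-\frac{I_2}{r^2}\right)^2&\ \to\ -\frac1{180}\left(b^5+5a^2b^3+3a^4b+\frac{a^6}{7b}\right),\\
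 \fp\frac{I_2^2}{r^4}&\ \to\ \frac1{120}\left(b^5+a^4b+\frac{2a^6}{7b}\right).\nonumber
\end{align}
The angular average of $|{\bf r}-{\bf r}'|^i$ is $[(b+a)^{i+2}-(b-a)^{i+2}]/[2(i+2)ab]$. The first two brackets are therefore the kernels of $\langle r^3\rangle_{(2)}$ and $\langle r^5\rangle_{(2)}$. The third is the average of $\frac52(a^2+b^2)|{\bf r}-{\bf r}'|^3-\frac32|{\bf r}-{\bf r}'|^5$, which is the kernel of $N_5$. This proves \eqref{moments}.

\subsection{Compact distributions}

Take $k=1$ and $w=1/r$ for $r\ge1$. Abbreviate $c_a=C_{a00}$ and $h=C_{001}$. For $r\ge1$, eq.~\eqref{rec} integrates to
\begin{gather}
 H_{000}=-\frac{r^2}2+c_0\,,\quad H_{100}=-\frac{r^3}{12}+c_0r+c_1+\frac{c_0^2}r\,,\quad H_{001}=-\frac{r^2}8+c_0\ln r+h+\frac{c_0^2}{2r^2}\,,\nonumber\\
 H_{200}=-\frac{r^4}{48}+\frac{7c_0r^2}{12}+c_1r-c_0^2\ln r+c_2+\frac{2c_0c_1}r+\frac{c_0^3}{r^2}\,.
\end{gather}
One more integration gives, at $r=1$,
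\begin{align}
 H_{101}&=C_{101}-\tfrac5{72}+\tfrac5{12}c_0+\tfrac52c_0^2+c_0^3+c_0c_1+(1+2c_0)h\,,\nonumber\\
 H_{300}&=C_{300}-\tfrac1{180}+\tfrac{19}{72}c_0-c_0^2-c_0^3+c_0^4+\left(\tfrac7{12}+3c_0^2\right)c_1+c_1^2+(1+2c_0)c_2\,,\\
 H_{002}&=C_{002}-\tfrac1{16}+\tfrac14c_0^2+\tfrac14c_0^3+c_0h\,.\nonumber
\end{align}
In the interior $w=1$ for the shell and $w=\frac12(3-r^2)$ for the sphere, so all the integrands in \eqref{rec} are polynomials. The values of $-H_{abc}(1)$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|ccccccc}
 $abc$&000&100&001&200&101&300&002\\ \hline
 shell&$\frac13$&$\frac1{45}$&$\frac1{45}$&$\frac2{945}$&$\frac4{945}$&$\frac1{4725}$&$\frac2{945}$\\
 sphere&$\frac25$&$\frac{58}{1575}$&$\frac{736}{17325}$&$\frac{5392}{1126125}$&$0.01127643$&$0.00065210$&$0.00665158$
\end{tabular}
\end{center}
Continuity at $r=1$ then gives the finite parts listed in Section \ref{sec:ex}.

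\end{document}
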